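\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Large deviations in the Park--Pham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We run a fragmentation process under conditioning on an exponentially unlikely event.
We obtain that, if every cover of an $r$-bounded hypergraph has $q$-weight at least $W$ and $p\ge C_\eps q\log(2r)\log(W+2)$, then a $p$-random set of vertices is independent with probability at most $(1-p)^{(1-\eps)W/q}$.
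The exponent is asymptotically optimal.
This removes the dependence on the density parameter from a recent theorem of Campos and Cheng.
It proves their conjecture up to the factor $\log(W+2)$ in general, and exactly when $W\le\exp(\sqrt{\log r})$.
As an application, we extend the Janson--\L uczak--Ruci\'nski estimate, up to a polylogarithmic factor in $p$, to bounded-degree graphs of linear order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many questions in probabilistic combinatorics ask how likely a random set is to contain no edge of a given hypergraph.
When the edges have bounded size, Janson's inequality~\cite{Jan90} is the standard tool.
The model result is due to Janson, \L uczak and Ruci\'nski~\cite{JLR90}: for a fixed graph $H$ and $p\le1/2$, the probability that $G(n,p)$ has no copy of $H$ is $\exp(-\Theta(\Psi_H(p)))$, where
\begin{equation}\label{eq:Psi}
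\Psi_H(p)\coloneqq\min\left\{n^{v(F)}p^{e(F)}:F\subseteq H,\ e(F)\ge1\right\}.
\end{equation}
Much less is known when the edges are large, as they are when $H$ has $\Omega(n)$ vertices.

In general, the natural obstructions are covers.
Let $\cH$ be a hypergraph on $V$ which is \emph{$r$-bounded}, meaning that its edges have at most $r$ vertices.
Write $\cI(\cH)$ for the family of sets which contain no edge, and $V_p$ for the random set which includes each vertex independently with probability $p$.
A \emph{cover} of $\cH$ is a family $\cC$ of non-empty sets such that each edge of $\cH$ contains a member of $\cC$, and its \emph{$q$-weight} is $w_q(\cC)\coloneqq\sum_{S\in\cC}q^{|S|}$.
Harris's inequality gives $\PP[V_p\in\cI(\cH)]\ge\exp(-2w_p(\cC))$ for every cover $\cC$ and $p\le1/2$.

The conjecture of Kahn and Kalai~\cite{KK07} is a converse to this bound at constant probability.
It was proved by Park and Pham~\cite{PP24}, following work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21} and of Frankston, Kahn, Narayanan and Park~\cite{FKNP21}: if every cover has $q$-weight at least $1/2$ and $p\ge Cq\log(2r)$, then $\PP[V_p\in\cI(\cH)]\le1/2$.
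Bell~\cite{Bell23} improved the conclusion to $\exp(-\Omega(p/q))$.
Neither bound gets better when all covers are much heavier than $1/2$.
A bound of Campos and Samotij~\cite[Proposition~1.1]{CS24} does get better, but it requires $p=\Omega(r^2q)$.

Very recently, Campos and Cheng~\cite{CC26} used hypergraph containers to obtain a bound of this kind with only logarithmic dependence on $r$.
They showed that~\eqref{eq:conj} below holds whenever
\begin{equation}\label{eq:CC}
p\ge2^{12}\,\frac{\log(1/\delta)}{\delta}\,(\log r)(\log n)\,q.
\end{equation}
This is very strong for constant $\delta$, but it loses a power of $n$ when $\delta$ is a negative power of $n$.
They conjectured that the loss is unnecessary.

\begin{conjecture}[{\cite[Conjecture~1.3]{CC26}}]\label{conj}
There is $\beta>0$ such that the following holds whenever $0<q<\delta<1/2$ and $p\ge\beta(\log r)q$.
If $\cH$ is an $r$-bounded hypergraph on $n$ vertices all of whose covers have $q$-weight at least $4\delta qn$, then
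\begin{equation}\label{eq:conj}
\PP[V_p\in\cI(\cH)]\le\exp(-\delta pn).
\end{equation}
\end{conjecture}

Our first theorem removes the dependence on $\delta$ from~\eqref{eq:CC}.

\begin{theorem}\label{thm:delta}
There is an absolute constant $C$ for which the following holds.
Let $r,n\ge2$, let $q,\delta>0$ and let $p<1$.
Let $\cH$ be an $r$-bounded hypergraph on $n$ vertices all of whose covers have $q$-weight at least $4\delta qn$.
Then $\PP[V_p\in\cI(\cH)]\le\exp(-3\delta pn)$, provided that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p\ge C(\log r)(\log n)q$, or
\item $p\ge C(\log r)q$ and $\delta qn\le\exp(\sqrt{\log r})$.
\end{enumerate}
\end{theorem}

We stress that Conjecture~\ref{conj} is not proved here in full.
Part~(ii) proves it in a restricted range, and outside that range we fall short by one logarithmic factor.
Our general result, Theorem~\ref{thm:main}, shows that this factor may be taken to be the logarithm of the cover weight rather than $\log n$, and that $3$ may be replaced by $4-\eps$, which is best possible.

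Our second theorem illustrates what is gained for small $\delta$.

\begin{theorem}\label{thm:graphs}
For every $d$ there is $K$ such that the following holds.
Let $H$ be a graph with $1\le\Delta(H)\le d$ and $v(H)\le n/16$, let $p\le1/2$, and set $q\coloneqq p/(K\log^2n)$.
If\/ $\Psi_H(q)\ge v(H)$, then
\[
\exp(-2\Psi_H(p))\le\PP[H\not\subseteq G(n,p)]\le\exp(-\Psi_H(q)).
\]
\end{theorem}

Here $\delta$ has order $\Psi_H(q)/(qn^2)$.
Thus~\eqref{eq:CC} gives a comparable bound only when the minimum in~\eqref{eq:Psi} is, up to logarithmic factors, attained by a single edge.

Our proof resembles the scheme which Espuny D\'iaz and Person~\cite{EP23} extracted from~\cite{FKNP21} and from the work of Kahn, Narayanan and Park~\cite{KNP21}.
One fixes sizes $k_0>k_1>\dots>k_s$ to suit the hypergraph at hand.
A single fragmentation lemma turns fragments of size $k_i$ into fragments of size $k_{i+1}$, at the price of one round of sprinkling and an error which is exponentially small in their size.
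The loss in $p$ is then the number $s$ of rounds.
In~\cite{EP23}, the sizes drop faster than by halving, so that $s$ is bounded.
We go in the opposite direction: by letting the sizes drop more slowly, we can carry out each round inside an event of exponentially small probability.

Some ideas are borrowed.
Minimal fragments, and the way to count them, come from~\cite{PP24}.
Sprinkling from a conditioned measure, and charging large fragments to forbidden vertices, come from~\cite{CC26}.
Lemma~\ref{lem:potential}(iii) is analogous to the property of the containers in~\cite[Theorem~E]{CS24} on which~\cite{CC26} relies.
The new ingredient is the potential~\eqref{eq:Gamma}.
It provides this property afresh in each round, at no cost and with no union bound over containers, and this is why $\delta$ disappears.

In Section~\ref{sec:general} we introduce the potential, state the fragmentation lemma (Lemma~\ref{lem:fragmentation}) and deduce Theorem~\ref{thm:main} from it.
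Theorems~\ref{thm:delta} and~\ref{thm:graphs} are derived in Section~\ref{sec:applications}.
Section~\ref{sec:conclude} discusses what remains open, and the Appendix contains the proof of Lemma~\ref{lem:fragmentation}.

\section{A general theorem for large deviations}\label{sec:general}

Logarithms are natural unless a base is shown.
We fix a finite set $V$, and a \emph{hypergraph} is a family of non-empty subsets of $V$.
For $\lambda\ge0$, let $\mu_\lambda$ be the law of $V_p$ with $p=1-e^{-\lambda}$.
The union of independent random sets with laws $\mu_\lambda$ and $\mu_a$ has law $\mu_{\lambda+a}$.

A \emph{down-set} is a family $\cD\subseteq2^V$ which is closed under taking subsets.
For such a family, $\mu_\lambda(\cD)$ is non-increasing in $\lambda$.
Given $X\subseteq V$, we write
\[
\cD/X\coloneqq\{Y\subseteq V:X\cup Y\in\cD\}.
\]
This is a down-set contained in $\cD$, and it is non-empty if and only if $X\in\cD$.

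Suppose that $V_p$ is independent with a probability which is tiny, but not too tiny.
We wish to build a light cover by revealing an independent set in several rounds.
The set $X$ revealed in one round has to be biased so that the later rounds can still avoid all edges.
However, the counting argument for fragments adds vertices to $X$, and this may ruin the prospects of the later rounds.
The following definition reconciles these two demands.

Fix $b>0$.
For $\lambda>b$ and a non-empty down-set $\cD$, define
\begin{equation}\label{eq:Gamma}
\Gamma_\lambda(\cD)\coloneqq\max_{\cA}\frac{\mu_\lambda(\cA)}{\mu_b(\cA)}\in(0,1]
\qquad\text{and}\qquad
\Phi_\lambda(\cD)\coloneqq-\log\Gamma_\lambda(\cD),
\end{equation}
where $\cA$ ranges over all non-empty down-sets contained in $\cD$.
We also set $\Gamma_\lambda(\varnothing)\coloneqq0$.
A down-set $\cA$ which attains the maximum is \emph{$\lambda$-optimal} in $\cD$; note that then $\Gamma_\lambda(\cA)=\Gamma_\lambda(\cD)$.
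A vertex $v$ is \emph{blocked} in $\cA$ if $\{v\}\notin\cA$.

\begin{lemma}\label{lem:potential}
Let $\cD$ be a non-empty down-set, let $\lambda>b$, and let $\cA$ be $\lambda$-optimal in $\cD$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\Gamma_\lambda(\cD)\ge\mu_\lambda(\cD)$.
\item At most $\Phi_\lambda(\cD)/(\lambda-b)$ vertices are blocked in $\cA$.
\item Every $J\in\cA$ satisfies $\Gamma_\lambda(\cD/J)\ge(b/\lambda)^{|J|}\,\Gamma_\lambda(\cD)$.
\item If $a>0$ and $X$ has law $\mu_a$, then $\EE[\Gamma_\lambda(\cD/X)]\ge\Gamma_{\lambda+a}(\cD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), use $\cD$ itself in~\eqref{eq:Gamma}.

For~(ii), let $B$ be the set of blocked vertices.
Every member of $\cA$ is disjoint from $B$.
Hence $\mu_t(\cA)=e^{-t|B|}g(t)$, where $g(t)$ is the probability that the part of a $\mu_t$-random set outside $B$ lies in $\cA$.
Since $g$ is non-increasing, $\Gamma_\lambda(\cD)\le e^{-(\lambda-b)|B|}$.

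For~(iii), we may assume that $J\ne\varnothing$.
Then $\cA'\coloneqq\{Y\in\cA:J\not\subseteq Y\}$ is a non-empty down-set, and for every $t>0$ we have
\[
\mu_t(\cA)-\mu_t(\cA')=(1-e^{-t})^{|J|}\mu_t(\cA/J).
\]
Subtracting $\mu_\lambda(\cA')\le\Gamma_\lambda(\cD)\mu_b(\cA')$ from $\mu_\lambda(\cA)=\Gamma_\lambda(\cD)\mu_b(\cA)$ therefore yields
\[
\frac{\mu_\lambda(\cA/J)}{\mu_b(\cA/J)}\ge\left(\frac{1-e^{-b}}{1-e^{-\lambda}}\right)^{|J|}\Gamma_\lambda(\cD)\ge\left(\frac b\lambda\right)^{|J|}\Gamma_\lambda(\cD),
\]
where the last step uses the concavity of $1-e^{-t}$.
As $\cA/J$ is a non-empty down-set contained in $\cD/J$, this proves~(iii).

For~(iv), let $\cA^*$ be $(\lambda+a)$-optimal in $\cD$.
If $X\in\cA^*$, then $\cA^*/X$ is a non-empty down-set contained in both $\cD/X$ and $\cA^*$, so
\[
\Gamma_\lambda(\cD/X)\ge\frac{\mu_\lambda(\cA^*/X)}{\mu_b(\cA^*/X)}\ge\frac{\mu_\lambda(\cA^*/X)}{\mu_b(\cA^*)}.
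\]
If $X\notin\cA^*$, then the last expression is $0$, so it is again at most $\Gamma_\lambda(\cD/X)$.
Now take expectations and use $\EE[\mu_\lambda(\cA^*/X)]=\mu_{\lambda+a}(\cA^*)$.
\end{proof}

A \emph{$k$-bounded state} is a pair $(\cD,\cG)$, where $\cD$ is a non-empty down-set and $\cG$ is a $k$-bounded hypergraph with no edge in $\cD$.
The edges of $\cG$ are the fragments which have yet to be covered, and $\cD$ records the sets which the later rounds may use.
Our main lemma performs one round of the fragmentation process.
Its proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:fragmentation}
Let $a,b,q,W>0$ and $\lambda>b$ be such that $L\coloneqq ab/(\lambda q)\ge1$, and let $q/(\lambda-b)\le\theta\le1$.
Let $k$ and $k'$ be positive integers with
\begin{equation}\label{eq:sizes}
k/3\le k'<k\qquad\text{and}\qquad\max\{1,W/k\}^{k-k'-1}\le e^k.
\end{equation}
Let $(\cD,\cG)$ be a $k$-bounded state with $\theta\,\Phi_{\lambda+a}(\cD)\le W$.
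Then there are a $k'$-bounded state $(\cD',\cG')$ and a hypergraph $\cB$ such that $\cG'\cup\cB$ is a cover of $\cG$ and
\begin{equation}\label{eq:fragmentation}
\theta\,\Phi_\lambda(\cD')+w_q(\cB)\le\theta\,\Phi_{\lambda+a}(\cD)+\left(15L^{-1/3}\right)^kW.
\end{equation}
\end{lemma}

Condition~\eqref{eq:sizes} dictates the sizes of the fragments, and hence the number of rounds.
This number will be at most twice
\[
\kappa(r,W)\coloneqq\log(2r)+\log(W+2)\log\left(\min\{r,W\}+2\right).
\]

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $C_\eps\coloneqq10^6\eps^{-5}$.
Let $q,W>0$, and let $\cH$ be an $r$-bounded hypergraph on $V$ all of whose covers have $q$-weight at least $W$.
If\/ $C_\eps\,\kappa(r,W)\,q\le p<1$, then
\[
\PP[V_p\in\cI(\cH)]\le(1-p)^{(1-\eps)W/q}.
\]
\end{theorem}

If $\cH$ consists of $W/q$ singletons, then the probability is exactly $(1-p)^{W/q}$, so the exponent is asymptotically optimal.
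For $W=1/2$, we recover the theorems of Park and Pham and of Bell.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\kappa\coloneqq\kappa(r,W)$ and $\Lambda\coloneqq-\log(1-p)\ge p$.
Suppose that the conclusion fails, so that
\begin{equation}\label{eq:assumption}
\mu_\Lambda(\cI(\cH))>\exp(-(1-\eps)W\Lambda/q).
\end{equation}
We will construct a cover of $\cH$ whose $q$-weight is less than $W$.

We begin by choosing the sizes.
Let $k_0\coloneqq r$ and $D\coloneqq\max\{2,\log W\}$.
As long as $k_i\ge2$, set
\[
k_{i+1}\coloneqq\begin{cases}
\lfloor k_i/2\rfloor&\text{if }k_i\ge W,\\
\lfloor(1-1/D)k_i\rfloor&\text{if }k_i<W.
\end{cases}
\]
In both cases $k_i>k_{i+1}\ge\lfloor k_i/2\rfloor\ge k_i/3$, so the sequence ends with $k_s=1$ for some $s\ge0$.
In the second case $k_i-k_{i+1}-1<k_i/D$, and $W^{k_i/D}\le e^{k_i}$.
Thus each pair $(k_i,k_{i+1})$ satisfies~\eqref{eq:sizes}.
There are at most $\log_2r$ steps of the first kind.
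Steps of the second kind occur only if $W>2$, in which case $D\le2\log(W+2)$ and there are at most $D\log\min\{r,W\}$ of them.
Hence $s\le2\kappa$.

Next, we set
\[
b\coloneqq\frac{\eps\Lambda}{4},\qquad a\coloneqq\frac{b}{2\kappa},\qquad\lambda_i\coloneqq\Lambda-ia,\qquad\theta\coloneqq\frac{q}{\Lambda-2b}.
\]
For $0\le i\le s$ we have $b<\Lambda-b\le\lambda_i\le\Lambda$.
Since $\Lambda-2b\ge\Lambda/2\ge q$, it follows that $q/(\lambda_i-b)\le\theta\le1$.
Moreover,
\begin{equation}\label{eq:L}
\frac{ab}{\lambda_iq}\ge\frac{\eps^2\Lambda}{32\kappa q}\ge\frac{\eps^2C_\eps}{32}\ge\left(\frac{30}{\eps}\right)^3.
\end{equation}

The process starts from the $k_0$-bounded state $(\cD_0,\cG_0)\coloneqq(\cI(\cH),\cH)$, with $\cC_0\coloneqq\varnothing$.
We claim that, for each $0\le i\le s$, there are a $k_i$-bounded state $(\cD_i,\cG_i)$ and a hypergraph $\cC_i$ such that $\cG_i\cup\cC_i$ is a cover of $\cH$ and
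\begin{equation}\label{eq:invariant}
\theta\,\Phi_{\lambda_i}(\cD_i)+w_q(\cC_i)\le\left(1-\frac\eps2+\sum_{j<i}\left(\frac\eps2\right)^{k_j}\right)W.
\end{equation}
The numbers $k_0,\dots,k_{s-1}$ are distinct and at least $2$, so the right-hand side is always less than $W$.

For $i=0$, Lemma~\ref{lem:potential}(i) and~\eqref{eq:assumption} give
\[
\theta\,\Phi_\Lambda(\cD_0)\le\frac{1-\eps}{1-\eps/2}\,W\le\left(1-\frac\eps2\right)W.
\]
Suppose now that the claim holds for some $i<s$.
Then $\theta\,\Phi_{\lambda_i}(\cD_i)\le W$, so we may apply Lemma~\ref{lem:fragmentation} to $(\cD_i,\cG_i)$ with $\lambda=\lambda_{i+1}$, $k=k_i$ and $k'=k_{i+1}$.
Let $(\cD_{i+1},\cG_{i+1})$ and $\cB$ be the resulting state and hypergraph, and put $\cC_{i+1}\coloneqq\cC_i\cup\cB$.
Then $\cG_{i+1}\cup\cC_{i+1}$ is a cover of $\cH$.
By~\eqref{eq:L} we have $15L^{-1/3}\le\eps/2$, so~\eqref{eq:fragmentation} yields~\eqref{eq:invariant} for $i+1$.

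Finally, the edges of $\cG_s$ are singletons which do not belong to $\cD_s$.
Their vertices are therefore blocked in any $\lambda_s$-optimal down-set in $\cD_s$.
By Lemma~\ref{lem:potential}(ii),
\[
w_q(\cG_s)\le\frac{q}{\lambda_s-b}\,\Phi_{\lambda_s}(\cD_s)\le\theta\,\Phi_{\lambda_s}(\cD_s).
\]
Together with~\eqref{eq:invariant}, this shows that the cover $\cG_s\cup\cC_s$ has $q$-weight less than $W$, a contradiction.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}

\subsection{The conjecture of Campos and Cheng}

Here it only remains to estimate $\kappa(r,W)$.

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $W\coloneqq4\delta qn$.
If $C$ is large, then in both cases $q\le p<1$.
The family of all singletons is a cover, so $W\le qn\le n$.
Hence
\[
\kappa(r,W)\le\log(2r)+\log(n+2)\log(r+2)=O((\log r)(\log n)).
\]
In case~(ii) we also have $\log(W+2)\le\sqrt{\log r}+\log6$, and thus
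\[
\kappa(r,W)\le\log(2r)+\log^2(W+2)=O(\log r).
\]
So, for a sufficiently large absolute constant $C$, Theorem~\ref{thm:main} applies in both cases with $\eps=1/4$.
It bounds the probability by $(1-p)^{3\delta n}\le\exp(-3\delta pn)$.
\end{proof}

\subsection{Large graphs of bounded degree}

Let $\cH_H$ be the hypergraph on $\binom{[n]}2$ whose edges are the edge sets of the copies of $H$ in $K_n$.
We first show that it has no light cover.
For this we use the general form of the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS16}.
It states that finitely many events can be avoided simultaneously if there are numbers $x_A\in[0,1)$ with $\PP[A]\le x_A\prod_{A'}(1-x_{A'})$ for every event $A$, where $A'$ ranges over the neighbours of $A$ in a dependency graph.

\begin{lemma}\label{lem:covers}
Let $H$ be a graph with $1\le\Delta(H)\le d$ and $v(H)\le n/16$, and let $q>0$ satisfy $\Psi_H(q)\ge v(H)$.
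Then every cover $\cC$ of $\cH_H$ satisfies $w_{64d^2q}(\cC)\ge\Psi_H(q)$.
\end{lemma}

\begin{proof}
Write $h\coloneqq v(H)$ and $\Psi\coloneqq\Psi_H(q)$, and suppose that $w_{64d^2q}(\cC)<\Psi$.
We regard each $G\in\cC$ as a subgraph of $K_n$ with no isolated vertices.
Choose the values of a map $\phi\colon V(H)\to[n]$ independently and uniformly at random, and consider two kinds of events:
\begin{itemize}
\item for distinct $u,u'\in V(H)$, the event that $\phi(u)=\phi(u')$;
\item for $G\in\cC$ and an embedding $\psi$ of $G$ into $H$, the event that $\phi(\psi(y))=y$ for all $y\in V(G)$.
\end{itemize}
If none of them occurs, then $\phi(H)$ is a copy of $H$ which contains no member of $\cC$, and this is impossible.

Each event $A$ is determined by the values of $\phi$ on a set $S_A\subseteq V(H)$, of size $2$ or $v(G)$ respectively.
Put $x_A\coloneqq2^{|S_A|}\PP[A]$ and fix $u\in V(H)$.
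The events of the first kind with $u\in S_A$ contribute at most $4h/n\le1/4$ to $\sum_Ax_A$.

Now let $G\in\cC$ be a graph which embeds into $H$, with $v$ vertices, $m$ edges and $c$ components.
Applying~\eqref{eq:Psi} to each component shows that $n^{-v}\le q^m\Psi^{-c}$.
At most $vh^{c-1}d^v$ embeddings of $G$ have $u$ in their image.
Indeed, we may choose the preimage of $u$, then the image of one vertex of each other component, and then the remaining images along spanning trees.
Since $h\le\Psi$ and $v\le2m$, the events arising from $G$ with $u\in S_A$ contribute at most
\[
vh^{c-1}(2d)^vq^m\Psi^{-c}\le\frac{(4d)^vq^m}{\Psi}\le\frac{(16d^2q)^m}{\Psi}\le\frac{(64d^2q)^m}{4\Psi}.
\]
Summing over $G\in\cC$, we conclude that $\sum_{A:u\in S_A}x_A\le1/2$.

Join two events in the dependency graph if their sets $S_A$ intersect.
Then, for every $A$, the product of $1-x_{A'}$ over the neighbours of $A$ is at least
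\[
\prod_{u\in S_A}\Bigl(1-\sum_{A':u\in S_{A'}}x_{A'}\Bigr)\ge2^{-|S_A|}.
\]
So the local lemma provides a map $\phi$ which avoids all the events, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $F\subseteq H$ attain the minimum in the definition of $\Psi_H(p)$.
There are at most $n^{v(F)}$ copies of $F$ in $K_n$.
By Harris's inequality, $G(n,p)$ contains none of them with probability at least $(1-p^{e(F)})^{n^{v(F)}}\ge\exp(-2\Psi_H(p))$.
This is the lower bound.

For the upper bound, let $K\coloneqq6\cdot64d^2C_{1/2}$, $q'\coloneqq64d^2q$ and $W\coloneqq\Psi_H(q)\le n^2$.
By Lemma~\ref{lem:covers}, every cover of $\cH_H$ has $q'$-weight at least $W$.
Since $n\ge16v(H)\ge32$, we have
\[
\kappa(e(H),W)\le\log(2n^2)+\log^2(n^2+2)\le6\log^2n,
\]
and so $p\ge C_{1/2}\,\kappa(e(H),W)\,q'$.
Theorem~\ref{thm:main} with $\eps=1/2$ now gives
\[
\PP[H\not\subseteq G(n,p)]\le\exp(-Wp/(2q'))\le\exp(-W).\qedhere
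\]
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{The remaining logarithm}

The term $\log(2r)$ in $\kappa(r,W)$ is needed already for $W=1$, as the usual coupon collector example shows (see~\cite{KK07}).
We do not know whether the second term is needed.
It has a single source, namely~\eqref{eq:sumR}, where we sum over all small sets $R$ of blocked vertices.
Suppose one could show that the sets $R$ which actually arise there have expected $q$-weight at most $e^{O(k)}W$ when $k'=\lfloor k/2\rfloor$.
Then the fragments could be halved in every round, and Conjecture~\ref{conj} would follow.
We also note that the process has fewer than $r$ rounds, so the same proof allows $\kappa(r,W)$ to be replaced by $r$.
This is better when $W$ is exponentially large in $r$.

\subsection{Resilience}

Theorem~\ref{thm:main} also shows that $V_p$ contains edges robustly.
Suppose that every cover of $\cH$ has $q$-weight at least $W$ and that $p\ge2C_{1/2}\,\kappa(r,W)\,q$, and let $t\coloneqq Wp/(8q)$.
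Let $\rho$ be the probability that $V_p$ can be made independent by deleting at most $t$ vertices.
Discarding each vertex of $V_p$ with probability $1/2$ shows that
\[
2^{-t}\rho\le\PP[V_{p/2}\in\cI(\cH)]\le e^{-2t}.
\]
Hence $\rho\le e^{-t}$.

\begin{thebibliography}{99}

\bibitem{AS16}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} \textbf{194} (2021), 795--815.

\bibitem{Bell23}
T.~Bell, The Park--Pham theorem with optimal convergence rate, \emph{Electron. J. Combin.} \textbf{30} (2023).

\bibitem{CC26}
M.~Campos and X.~Cheng, Containers meets Park--Pham, arXiv:2612.07914 (2026).

\bibitem{CS24}
M.~Campos and W.~Samotij, Towards an optimal hypergraph container lemma, arXiv preprint (2024).

\bibitem{EP23}
A.~Espuny D\'iaz and Y.~Person, Spanning $F$-cycles in random graphs, \emph{Combin. Probab. Comput.} \textbf{32} (2023).

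\bibitem{FKNP21}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

\bibitem{Jan90}
S.~Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} \textbf{1} (1990), 221--229.

\bibitem{JLR90}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, An exponential bound for the probability of nonexistence of a specified subgraph in a random graph, in \emph{Random Graphs '87}, Wiley, 1990, 73--87.

\bibitem{KK07}
J.~Kahn and G.~Kalai, Thresholds and expectation thresholds, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 495--502.

\bibitem{KNP21}
J.~Kahn, B.~Narayanan and J.~Park, The threshold for the square of a Hamilton cycle, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 3201--3208.

\bibitem{PP24}
J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} \textbf{37} (2024), 235--243.

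\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:fragmentation}}\label{app}

We sprinkle a set $X$ which is biased by the potential.
We then bound the weight of the large fragments by moving as much of each of them as possible into $X$.
Whatever cannot be moved consists of blocked vertices, and these are few.

\begin{proof}[Proof of Lemma~\ref{lem:fragmentation}]
Write $\Phi\coloneqq\Phi_{\lambda+a}(\cD)$, $c\coloneqq b/\lambda$ and $\ell\coloneqq k-k'$.
For $X\subseteq V$, let $\gamma(X)\coloneqq\Gamma_\lambda(\cD/X)$, which is positive if and only if $X\in\cD$.
For each $X\in\cD$, put $\varphi(X)\coloneqq-\log\gamma(X)$, fix a $\lambda$-optimal down-set $\cA_X$ in $\cD/X$, and let $B_X$ be the set of vertices which are blocked in $\cA_X$.
Since $(\cD/X)/J=\cD/(X\cup J)$, parts~(ii) and~(iii) of Lemma~\ref{lem:potential} give
\begin{equation}\label{eq:two}
q|B_X|\le\theta\varphi(X)\qquad\text{and}\qquad\gamma(X\cup J)\ge c^{|J|}\gamma(X)\quad\text{for all }J\in\cA_X.
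\end{equation}

\smallskip
\noindent\textbf{The sprinkled set.}
Define a probability measure $\pi$ on $\cD$ by
\[
\pi(X)\coloneqq\frac{\mu_a(X)\gamma(X)}{Z},\qquad\text{where }Z\coloneqq\sum_{X\in\cD}\mu_a(X)\gamma(X).
\]
By Lemma~\ref{lem:potential}(iv) we have $Z\ge e^{-\Phi}$, and so $\EE_\pi[e^{\varphi}]=\mu_a(\cD)/Z\le e^{\Phi}$.
Jensen's inequality then yields
\begin{equation}\label{eq:jensen}
\EE_\pi[\varphi]\le\Phi\qquad\text{and}\qquad\EE_\pi[e^{y\varphi}]\le e^{y\Phi}\quad\text{for all }0\le y\le1.
\end{equation}

\smallskip
\noindent\textbf{Fragments.}
Let $X\in\cD$.
An \emph{$X$-fragment} is an inclusion-minimal set $U$ such that $X\cup U$ contains an edge of $\cG$.
Every edge of $\cG$ contains an $X$-fragment.
Every $X$-fragment $U$ is disjoint from $X$ and has at most $k$ vertices.
As no edge of $\cG$ belongs to the down-set $\cD$, we also have $X\cup U\notin\cD$; in particular, $U\notin\cA_X$ and $U\ne\varnothing$.

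Let $\cG_X$ be the family of all sets of size at most $k'$ which do not belong to $\cA_X$.
Then $(\cA_X,\cG_X)$ is a $k'$-bounded state, and $\Phi_\lambda(\cA_X)=\varphi(X)$.
Call an $X$-fragment \emph{bad} if it contains no member of $\cG_X$, and let $\cB_X$ be the family of bad $X$-fragments.
By construction, $\cG_X\cup\cB_X$ is a cover of $\cG$.

\begin{claim}\label{claim}
We have $\EE_\pi[w_q(\cB_X)]\le(15L^{-1/3})^kW$.
\end{claim}

By the claim and~\eqref{eq:jensen}, some $X\in\cD$ satisfies
\[
\theta\varphi(X)+w_q(\cB_X)\le\theta\Phi+(15L^{-1/3})^kW.
\]
The lemma follows by taking $(\cD',\cG')\coloneqq(\cA_X,\cG_X)$ and $\cB\coloneqq\cB_X$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Consider a pair $(X,U)$ with $X\in\cD$ and $U\in\cB_X$.
All subsets of $U$ of size at most $k'$ belong to $\cA_X$ but $U$ does not, so $|U|>k'$.
Choose a largest set $F\subseteq U$ with
\[
\gamma(X\cup F)\ge c^{|F|}\gamma(X),
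\]
and put $Y\coloneqq X\cup F$ and $R\coloneqq U\setminus F$.
Note that $Y\in\cD$, as $\gamma(Y)>0$.
By~\eqref{eq:two} we have $|F|\ge k'$, and $F\ne U$ because $\gamma(X\cup U)=0$.
Hence $1\le|R|\le\ell$.

If some $u\in R$ were not blocked in $\cA_Y$, then~\eqref{eq:two} would give
\[
\gamma(Y\cup\{u\})\ge c\,\gamma(Y)\ge c^{|F|+1}\gamma(X),
\]
contrary to the choice of $F$.
Therefore $R\subseteq B_Y$.

Since $F$ is disjoint from $X$, we have $\mu_a(Y)=(e^a-1)^{|F|}\mu_a(X)$, and thus $\pi(Y)\ge(ac)^{|F|}\pi(X)$.
Recalling that $L=ac/q\ge1$, we obtain
\begin{equation}\label{eq:switch}
\pi(X)q^{|U|}\le L^{-|F|}\pi(Y)q^{|R|}\le L^{-k/3}\pi(Y)q^{|R|}.
\end{equation}

Next, each pair $(Y,R)$ arises from at most $2^k$ pairs $(X,U)$.
To see this, fix an edge $E\in\cG$ contained in $Y\cup R$.
For any such pair $(X,U)$ we have $X\cup U=Y\cup R\supseteq E$, so the minimality of $U$ forces $U\subseteq E$.
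This leaves at most $2^k$ choices for $F$, and $F$ determines both $X=Y\setminus F$ and $U=F\cup R$.

Summing~\eqref{eq:switch} over all pairs $(X,U)$ and using~\eqref{eq:two}, we conclude that
\begin{equation}\label{eq:sumR}
\EE_\pi[w_q(\cB_X)]\le2^kL^{-k/3}\sum_{Y\in\cD}\pi(Y)\sum_{\substack{R\subseteq B_Y\\1\le|R|\le\ell}}q^{|R|}
\le2^kL^{-k/3}\,\EE_\pi\left[\sum_{j=1}^{\ell}\frac{(\theta\varphi)^j}{j!}\right].
\end{equation}
Let $x\coloneqq\min\{1,k/W\}$.
For every $z\ge0$ we have $\sum_{j=1}^\ell z^j/j!\le x^{-\ell}(e^{xz}-1)$.
We apply~\eqref{eq:jensen} with $y=x\theta$, and use $\theta\Phi\le W$ and $xW\le k$.
This shows that the last expectation in~\eqref{eq:sumR} is at most
\[
x^{-\ell}\left(e^{xW}-1\right)\le x^{1-\ell}We^{xW}\le\max\{1,W/k\}^{\ell-1}We^k\le e^{2k}W,
\]
where the final inequality is~\eqref{eq:sizes}.
As $2e^2<15$, the claim follows.
\end{proof}

\end{document}
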